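\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BB}{{\rm BB}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\vol}{{\rm vol}}
\allowdisplaybreaks

\begin{document}
\title{Counting fullerenes from the six smallest triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Engel and Smillie for the number of oriented fullerenes with a given number of vertices. The only enumerative input is the list of the six convex triangulations of the sphere with at most four triangles. Two of the $45$ printed coefficients are corrected.
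\end{abstract}

\maketitle

\section{Introduction}

Glue finitely many equilateral triangles along their sides to form an oriented sphere, allowing loops and multiple edges. The result is a {\it triangulation}. A vertex at which $6-a$ corners meet has {\it curvature} $a$, and the curvatures add up to $12$. We call the triangulation {\it convex} when no curvature is negative. A {\it fullerene} is the dual graph of a triangulation whose curvatures are all $0$ or $1$. Let $\BB_n$ count the fullerenes with $2n$ vertices up to oriented isomorphism, and put $\BB(q)=\sum_{n\geq1}\BB_nq^n$.

\subsection{Enumeration by computer}
Fullerenes can be listed one at a time by the algorithms of Brinkmann and Dress \cite{BD} and of Brinkmann, Goedgebeur, and McKay \cite{BGM}. With the second of these and about three years of processor time, Goedgebeur found $\BB_n$ for $n\leq200$ \cite[Appendix A]{ES}. We use these values only as a check.

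\subsection{Enumeration by lattices}
Thurston \cite{Thu} identified convex triangulations with orbits of vectors in a Hermitian lattice. Engel and Smillie counted the orbits with weights \cite{ES18}, and then found an exact formula for $\BB(q)$ \cite{ES}. Their proof divides the moduli space into $96$ strata by curvature and symmetry, and shows that each stratum yields a modular or quasimodular form of bounded level. This places $\BB(q)$ in a space of dimension $152$, where it is located by fitting Goedgebeur's data.

In \cite[Rem.~3.29]{ES} they suggest that the Siegel--Weil formula could replace the data, and they work out one stratum from the triangulations with two and four triangles. The closest work to ours is that of Kat, who carries out this suggestion in the fourth paper of a series. We have seen only the account of it in \cite[\S\S1--2]{Kat}. According to that account, Kat splits the count into five terms by marking a rotation, and removes collisions of cone points by inclusion-exclusion over mirrors. The modularity theorem \cite[Thm.~3.8]{ES} and Weil's theta identity are used to show that the terms are Eisenstein series.

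\subsection{Main results}
We reprove the theorem of \cite{ES}.

\begin{theorem}
The series $\BB(q)$ is the linear combination of $45$ Eisenstein series written out in Theorem \ref{main}. Their weights are at most $10$, and their levels belong to $\{1,2,3,4,5,6,9,12,15,18\}$.
\end{theorem}

We keep Kat's five terms, and the idea from \cite{ES18,ES} of normalizing by small triangulations. The proof becomes short for three reasons.
\begin{enumerate}
\item All five terms are derivatives of one generating function $\Phi$. Every collision, in every term, is handled by a single triangular change of the five variables of $\Phi$.
\item In the new variables, each coefficient of $\Phi$ is a product of local densities, up to a constant. These densities depend only on the rank and discriminant of a lattice, and both are read off from the curvatures.
\item All the constants are coefficients of two explicit polynomials, which together have six terms in the old variables.
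\end{enumerate}
There is no stratification by symmetry or by mirrors, no modularity theorem, no volume computation, and no linear system. Besides standard facts on quadratic forms, we quote Thurston's uniformization, strong approximation, and the Tamagawa number of a special unitary group. The final arithmetic can be done by hand.

\section{Marked triangulations}

Quotients of triangulations need slightly more general pieces.

\begin{definition}
A {\it tiling} is defined like a convex triangulation, except that we allow a side to be folded in half and glued to itself, and we allow a tile to be the quotient of a triangle by its rotation of order $3$. The midpoint of a folded side and the center of such a tile are cone points of curvature $3$ and $4$ respectively. We call them {\it off-vertex} points. The {\it size} $n$ of a tiling is half its area, measured in triangles.
\end{definition}

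The size is one sixth of the number of corners. Since the total curvature is $12$,
\begin{equation}\label{size}
n=\#\{\text{vertices}\}-2+\tfrac16\sum_{p\text{ off-vertex}}\kappa(p),
\end{equation}
where $\kappa(p)$ is the curvature at $p$. All isomorphisms below preserve orientation. In variables $u_1,\dots,u_5,s_3,s_4$, with $u_0=1$, define
$$\Phi(u,s)=\sum_{\cT}\frac{q^{n(\cT)}}{|\Aut\,\cT|}\prod_{p\text{ vertex}}u_{\kappa(p)}\prod_{p\text{ off-vertex}}s_{\kappa(p)},$$
where $\cT$ runs over the tilings. Write $V_r$ for the substitution $q\mapsto q^r$.

\begin{proposition}\label{burnside}
We have $\BB(q)=S_1+S_2+S_3+S_5+S_6$, where
\begin{gather*}
S_1=\Phi,\qquad S_2=\tfrac14V_2(\partial_{u_3}+\partial_{s_3})^2\Phi,\qquad S_3=\tfrac13V_3(\partial_{u_4}+\partial_{s_4})^2\Phi,\\
S_5=\tfrac25V_5\,\partial_{u_5}^2\Phi,\qquad S_6=\tfrac16V_6\,\partial_{u_5}^2\Phi,
\end{gather*}
all evaluated at $u=(1,0,0,0,0)$ and $s=0$.
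\end{proposition}

\begin{proof}
By Burnside's lemma, $\BB(q)$ counts the pairs $(\cT,g)$ with weight $1/|\Aut(\cT,g)|$, where $\cT$ is dual to a fullerene and $g\in\Aut\,\cT$. The pairs with $g=1$ give $S_1$.

An element $g$ of order $r>1$ fixes two points, its poles. A pole is the midpoint of an edge ($r=2$), the center of a face ($r=3$), or a vertex of valence divisible by $r$. So $r=2,3,5$, or $6$. In the tiling $\cT/\langle g\rangle$ the poles have curvature $3,4,5,5$ respectively, and the other cone points have curvature $1$. Conversely, the $r$-fold cover of any such tiling, branched at the poles, is dual to a fullerene.

The second derivatives count these tilings with their poles ordered. We divide by $2$ for the ordering, divide by $r$ for the deck group, and multiply by the number $\varphi(r)$ of its generators. This gives the factors $\varphi(r)/2r$.
\end{proof}

Next we let several marks share a vertex.

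\begin{definition}\label{marking}
A {\it profile} $\kappa=(\kappa_1,\dots,\kappa_m)$ is one of the $47$ partitions of $12$ into parts at most $5$. Let $m_a$ be the number of parts equal to $a$, and set
$$k=m-2,\qquad \kappa!=\textstyle\prod_a m_a!,\qquad t^\kappa=\prod_it_{\kappa_i}.$$
A {\it marking} of a flat cone sphere by $\kappa$ is a list of points $p_1,\dots,p_m$, not necessarily distinct, such that $\kappa(p)=\sum_{p_i=p}\kappa_i$ for every point $p$. If $b(p)$ marks lie at $p$, the {\it mass} of the marked object is
$$\frac1{|\Aut|}\prod_{b(p)>0}\Big(1-\frac{\kappa(p)}6\Big)^{b(p)-1}.$$
Let $Z_\kappa$ be the sum of ${\rm mass}\cdot q^n$ over triangulations marked by $\kappa$. For $a\in\{3,4\}$ and $j\leq\min(2,m_a)$, let $Z_\kappa^{a,j}$ be the same sum over marked tilings in which $j$ specified marks of curvature $a$ are off-vertex and all other marks are vertices. Thus $Z_\kappa^{a,0}=Z_\kappa$.
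\end{definition}

These weights are Thurston's \cite[Prop.~3.6]{Thu}. They also occur in McMullen's volume formula \cite{McM}.

\begin{proposition}\label{change}
For $1\leq a\leq5$, let $u_a(t)=\sum_\beta(1-a/6)^{{\rm len}(\beta)-1}\,t^\beta/\beta!$, where $\beta$ runs over the partitions of $a$. Then for $a\in\{3,4\}$ and $j\leq2$,
$$(\partial_{s_a}^j\Phi)(u(t),0)=\sum_\kappa\partial_{t_a}^j\Big(\frac{t^\kappa}{\kappa!}\Big)Z_\kappa^{a,j}.$$
\end{proposition}

\begin{proof}
The polynomial $u_a(t)$ is the exponential generating function for the weighted sets of marks at one vertex of curvature $a$. Multiplying over the vertices distributes the vertex marks in all possible ways. The derivative $\partial_{s_a}^j$ labels the $j$ off-vertex points. Each of these carries just one mark, since two would have total curvature at least $6$.
\end{proof}

The substitution $t\mapsto u(t)$ is triangular. We rescale it by
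$$(t_1,\dots,t_5)=\big(y_1,\,-\tfrac13y_2,\,\tfrac18y_3,\,-\tfrac7{162}y_4,\,\tfrac{1729}{155520}y_5\big).$$
Then $u=\big(y_1,\,\frac{P_2}3,\,\frac{P_3}{24},\,\frac{P_4}{648},\,\frac{P_5}{155520}\big)$, where
\begin{align*}
P_2&=y_1^2-y_2,\\
P_3&=y_1^3-4y_1y_2+3y_3,\\
P_4&=y_1^4-12y_1^2y_2+12y_2^2+27y_1y_3-28y_4,\\
P_5&=y_1^5-40y_1^3y_2+240y_1y_2^2+270y_1^2y_3-1080y_2y_3-1120y_1y_4+1729y_5.
\end{align*}
So the point $u=(1,0,0,0,0)$ of Proposition \ref{burnside} is $y=(1,1,1,1,1)$. At this point $\partial_{u_3},\partial_{u_4},\partial_{u_5}$ equal
\begin{equation}\label{D}
D_3=\partial_{t_3}-\tfrac13\partial_{t_4}+\tfrac7{72}\partial_{t_5},\qquad D_4=\partial_{t_4}-\tfrac16\partial_{t_5},\qquad D_5=\partial_{t_5}.
\end{equation}
In general the coefficients of these three vector fields depend only on $t_1,t_2$, which the fields annihilate. We may therefore use the constant-coefficient operators \eqref{D} for second derivatives as well.

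\begin{proposition}\label{seeds}
Let $M=2^{15}3^{13}5^2$. At $s=0$,
\begin{align*}
M\,[q]\Phi&=800P_4^3+9P_2P_5^2,\\
M\,[q^2]\Phi&=328050P_3^4+86400P_2^2P_4^2+540P_3P_4P_5+27y_1^2P_5^2.
\end{align*}
\end{proposition}

\begin{proof}
We list the dual trivalent graphs. On two vertices there are two connected ones. They give the valences $(2,2,2)$ and $(1,1,4)$, with $6$ and $2$ automorphisms. On four vertices there are five, one of which embeds in two ways. They give the valences
$$(3,3,3,3),\ (2,2,4,4),\ (1,2,3,6),\ (1,1,5,5),\ (1,1,2,8),\ (1,1,1,9).$$
The first four are convex, with $12,4,1,2$ automorphisms. Hence
$$\Phi(u,0)=\big(\tfrac16u_4^3+\tfrac12u_2u_5^2\big)q+\big(\tfrac1{12}u_3^4+\tfrac14u_2^2u_4^2+u_3u_4u_5+\tfrac12u_1^2u_5^2\big)q^2+\cdots.$$
Now substitute for $u$.
\end{proof}

\section{The Eisenstein series of a profile}

Fix a profile $\kappa$. In this section we find all the series $Z_\kappa^{a,j}$, up to one common constant. Let $\zeta=e^{\pi i/3}$ and $\cO=\Z[\zeta]$. Let $\chi$ be the nontrivial character modulo $3$, and write ${\bf e}(x)=e^{2\pi ix}$.

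A {\it $\kappa$-sphere} is a flat cone sphere $S$ marked by $\kappa$, together with a parallel family $\cO_S$ of lattices, isometric to $\cO$, in the tangent planes of its smooth part. A marked tiling with unit sides is an example. Suppose the marks are distinct, and let $S^\circ$ be the complement of small discs around them. Put $L=H^1(S^\circ,\partial S^\circ;\cO_S)$. The flat differential $dz$ has a class $v\in L\otimes\R$, the {\it period} of $S$. For coordinates, integrate $dz$ along disjoint arcs from $p_m$ to the other marks. After multiplying the integrals $z_i$ by suitable units,
\begin{equation}\label{coords}
L=\Big\{z\in\cO^{m-1}\ \Big|\ \textstyle\sum_{i<m}(1-\zeta^{\kappa_i})z_i=0\Big\}.
\end{equation}
Let $Q(v)$ be the area of $S$ divided by $\sqrt3/2$. For a tiling this is the size.

\begin{theorem}[Thurston]\label{thurston}
The function $Q$ is a Hermitian form of signature $(1,k-1)$. There is a subgroup $\Gamma\subset{\rm U}(L)$ of finite index with the following properties. The period extends continuously to all $\kappa$-spheres. It identifies them, up to isomorphism and relabeling of the marks of curvature $1$, with $\Gamma\backslash\{Q>0\}$. The masses of the $\kappa$-spheres over an orbit $\Gamma v$ add up to $m_1!/|\Gamma_v|$.
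\end{theorem}

This is \cite[\S3 and Thm.~4.1]{Thu}, with stabilizers given by \cite[Prop.~3.6]{Thu}. See also \cite{DM,Mos}, and \cite[\S2]{ES18} for the passage from lines to vectors. The hypothesis there is that the cone angle along each collision of two marks divides $2\pi$. For us the angle is $2\pi/3$ for two unlabeled marks of curvature $1$. For any other collision it is $(6-\kappa_i-\kappa_j)\pi/3\in\{\pi,2\pi/3,\pi/3\}$. A generic $\kappa$-sphere has no symmetry, even with these labels forgotten, so no generic stabilizer intervenes.

\begin{definition}
Call $\kappa$ {\it imprimitive} if its parts have a common factor. Put $r_2=m_3$ and $r_3=m_2+m_4$, except that for imprimitive $\kappa$ we subtract $2$ from whichever of these is nonzero. Set $N_3=3$ and $N_4=2$. Put $\nu_{a,j}=N_a^j$, except that $\nu_{a,1}=0$ and $\nu_{a,2}=N_a$ for imprimitive $\kappa$.
\end{definition}

Let $L^*$ be the dual of $L$ under $(v,w)=Q(v+w)-Q(v)-Q(w)$.

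\begin{lemma}\label{lattice}
The form $Q$ is integral on $L$. The group $L^*/L$ is killed by $6$ and has order $4^{r_2}3^{r_3}$. The tilings counted by $Z_\kappa^{a,j}$ are the $\kappa$-spheres whose periods lie in a $\Gamma$-stable union of $\nu_{a,j}$ cosets of $L$ in $L^*$. On these cosets $Q\equiv ja/6\bmod\Z$. Their order in $L^*/L$ is $1$ if $j=0$, and otherwise $2$ for $a=3$ and $3$ for $a=4$.
\end{lemma}

\begin{proof}
Write $dz=\alpha+\zeta\beta$ locally, with $\alpha,\beta$ real. Then $Q=\int\alpha\wedge\beta$. So $(v,w)$ is the cup product formed with the unimodular alternating pairing on $\cO\simeq\Z^2$. By Lefschetz duality, $L^*$ is $H^1(S^\circ;\cO_S)$ modulo torsion.

Let $J$ be the ideal generated by the $1-\zeta^{\kappa_i}$, of which any one may be omitted. The exact sequence of the pair reads
$$0\to L\to H^1(S^\circ;\cO_S)\to\textstyle\bigoplus_i\cO/(1-\zeta^{\kappa_i})\to\cO/J\to0.$$
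The torsion of $H^1(S^\circ;\cO_S)$ is $H^0(S^\circ;\cO_S\otimes\Q/\Z)\simeq J^{-1}/\cO$. Hence $L^*/L$ is a subquotient of the direct sum, of index $|\cO/J|^2$. The summands have orders $1,3,4,3,1$ for $\kappa_i=1,\dots,5$, and all are killed by $6$. The ideal $J$ is $(2)$ if all parts are $3$, is $(\sqrt{-3})$ if all parts are even, and is $\cO$ otherwise. This gives the statement on $L^*/L$.

As $m>j$, we may take $p_m$ to be a vertex mark. Develop $S$ into $\C$ with $p_m$ at $0$. The triangular tiling of $\C$ pulls back to $S$ exactly when the holonomy preserves $\cO$. This means that every $w_i=(1-\zeta^{\kappa_i})z_i$ lies in $\cO$. In that case $v$ comes from $H^1(S^\circ;\cO_S)$, so $v\in L^*$, and $p_i$ is a vertex exactly when $z_i\in\cO$. These conditions are intrinsic, hence $\Gamma$-stable, and they keep their meaning when marks collide. The tiling is determined by the $\kappa$-sphere, so the two have the same automorphisms.

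A coset of the required kind is therefore a choice of nonzero residues $w_i\bmod(1-\zeta^a)$ at the $j$ off-vertex marks. There are $N_a$ choices at each mark. By \eqref{coords}, a choice occurs if and only if the sum of the residues lies in $J$. This gives $\nu_{a,j}$ cosets of the stated orders. Finally, \eqref{size} gives $Q\bmod\Z$ on the positive vectors of each coset, including $L$ itself. It extends to the other vectors because $(L^*,L)\subset\Z$.
\end{proof}

For a coset $\gamma\in L^*/L$ and $n\in Q(\gamma)+\Z$, the {\it local density} at $p$ is
$$\alpha_p(\gamma,n)=\lim_{h\to\infty}p^h\,{\rm Prob}\big\{Q(v)\equiv n\bmod p^h\ \big|\ v\in\gamma+L_p\big\},\qquad L_p=L\otimes\Z_p.$$
We need Siegel's mass formula only up to a constant. The following adelic proof is Weil's \cite{Weil}; see also \cite{BR}.

\begin{proposition}\label{siegel}
Let $k\geq2$. There is a constant $C$, depending only on $L$ and $\Gamma$, such that for each $n>0$ and each $\Gamma$-stable union $\Omega$ of cosets on which $Q\equiv n\bmod\Z$,
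$$\sum_{v\in\Gamma\backslash\Omega,\ Q(v)=n}\frac1{|\Gamma_v|}=C\,n^{k-1}\sum_{\gamma\subset\Omega}\prod_p\alpha_p(\gamma,n).$$
\end{proposition}

\begin{proof}
Let $G={\rm SU}(L\otimes\Q)$, and let $K\subset G(\A_f)$ be the compact open subgroup preserving every coset of $\widehat L=L\otimes\widehat\Z$ in $\widehat L^*$. Passing to a commensurable group multiplies the left side by a constant. So we may assume that $\Gamma=G(\Q)\cap K$ and that $\Omega$ is one coset $\gamma$.

Since $Q$ is indefinite of rank $2k\geq4$, there is a rational vector $v_0$ with $Q(v_0)=n$. Its stabilizer is $H={\rm SU}(v_0^\perp)$, and $H(\R)$ is compact. By Witt's theorem, $G$ is transitive on the rational, real, and adelic points of $\{Q=n\}$. Fix a gauge form on $G$, put the Leray form $dv/dQ$ on $\{Q=n\}$, and give $H$ the quotient form. The $p$-adic Leray volume of $\{Q=n\}\cap(\gamma+L_p)$ is $\alpha_p(\gamma,n)$.

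Let $Y=\{g\in G(\A_f)\mid g^{-1}v_0\in\gamma+\widehat L\}$. Strong approximation \cite[Thm.~7.12]{PR} gives $G(\A_f)=G(\Q)K$. So the orbits being counted correspond to $H(\Q)\backslash Y/K$, with the same stabilizers. The left side therefore equals
$$\frac{\vol(H(\Q)\backslash Y)}{\vol(K)}=\frac{\vol(H(\Q)\backslash H(\A_f))}{\vol(K)}\prod_p\alpha_p(\gamma,n).$$
A special unitary group has Tamagawa number $1$ \cite[Ch.~IV]{Weil}, so the numerator on the right is $1/\vol\,H(\R)$. Scaling by $\sqrt n$ carries $\{Q=1\}$ to $\{Q=n\}$ and multiplies the real Leray measure by $n^{k-1}$. Hence $1/\vol\,H(\R)$ is a constant times $n^{k-1}$.
\end{proof}

The densities depend on $\kappa$ only through $k$ and the two integers
$$\rho=(-2)^{r_2},\qquad\lambda=(-1)^{r_2+\lfloor(k-1)/2\rfloor}\,3^{\lfloor r_3/2\rfloor}.$$
Put $\rho_2=\rho$, $\rho_3=\lambda$, and $\rho_p=1$ for $p>3$. Put $x_p=(\chi(p)p)^{-k}$ for $p\neq3$, and $x_3=3^{-k}$. Finally, let $\sigma_p(\ell)=\sum_{0\leq i\leq\ell}(px_p)^i$.

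\begin{lemma}\label{densities}
Let $\ell={\rm ord}_p\,n$. If $\gamma\notin L_p$, then $\alpha_p(\gamma,n)=1$. If $\gamma\in L_p$, then
$$\alpha_p(\gamma,n)=\begin{cases}(1-\rho_px_p)\,\sigma_p(\ell)+(\rho_p-1)\,px_p\,\sigma_p(\ell-1)&\text{if $p\neq3$ or $k$ is even,}\\[2pt] 1+\lambda\,3^{(\ell+1)(1-k)}\chi(n/3^\ell)&\text{if $p=3$ and $k$ is odd.}\end{cases}$$
\end{lemma}

\begin{proof}
By finite Fourier inversion, $\alpha_p-1$ is the sum, over $h\geq1$ and units $c\bmod p^h$, of the average of ${\bf e}(c(Q(v)-n)/p^h)$ on $\gamma+L_p$. Let $g(c,h)$ be the average of ${\bf e}(cQ(v)/p^h)$ on $L_p$.

If $p\neq3$, then $p$ is unramified in $\cO$, so $Q$ diagonalizes over $\cO\otimes\Z_p$ and every unit of $\Z_p$ is a norm. By Lemma \ref{lattice}, $Q$ is a sum of $k$ norm forms $|z|^2$, except that $r_2$ of them are doubled when $p=2$. The average for one norm form is $(\chi(p)p)^{-h}$. Hence $g(c,h)=\rho_px_p^h$.

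If $p=3$, diagonalize over $\Z_3$ as $Q=\sum a_i\xi_i^2+3\sum b_i\eta_i^2$, with units $a_i,b_i$ and with $r_3$ terms in the second sum. The determinant of $Q$ is $3^k$ times a square, because $Q$ is Hermitian of rank $k$. So $r_3\equiv k\bmod2$ and $\prod\chi(a_i)=\prod\chi(b_i)$. Put $\theta=i\sqrt3$. The average of ${\bf e}(c\xi^2/3^h)$ is $3^{-h/2}$ for even $h$, and $\chi(c)\theta\,3^{-(h+1)/2}$ for odd $h$. Multiplying these gives, for either parity of $h$,
$$g(c,h)=\chi(c)^k\,3^{-hk}\,\tau,\qquad\tau=\theta^{r_3}\textstyle\prod\chi(b_i).$$
Here $\tau$ and $\rho$ are the sums of ${\bf e}(Q)$ over the $3$-part and the $2$-part of $L^*/L$. Milgram's formula \cite[App.~4]{MH} says that $\sum_{L^*/L}{\bf e}(Q)=|L^*/L|^{1/2}\,{\bf e}({\rm sign}/8)$, and our signature is $4-2k$. So $\rho\tau=2^{r_2}3^{r_3/2}i^{2-k}$. That is, $\tau=\lambda$ for even $k$ and $\tau=\lambda\theta$ for odd $k$.

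Now let $\gamma\in L_p$. In the first case of the lemma the sums over $c$ are Ramanujan sums. They give $\alpha_p=1-\rho_p+\rho_p(1-x_p)\sigma_p(\ell)$, which is the stated formula because $1=\sigma_p(\ell)-px_p\sigma_p(\ell-1)$. In the second case, $\sum_c\chi(c){\bf e}(-cn/3^h)$ vanishes unless $h=\ell+1$, when it equals $-3^\ell\theta\chi(n/3^\ell)$.

Lastly let $\gamma\notin L_p$, and choose $w\in L_p^*$ with $(\gamma,w)\notin\Z_p$. The diagonal forms show that $pw\in L_p$ and $pQ(w)\in\Z_p$. So translation by $p^hw$ preserves $\gamma+L_p$ and multiplies ${\bf e}(c(Q(v)-n)/p^h)$ by ${\bf e}(c(\gamma,w))\neq1$. All the averages vanish.
\end{proof}

We write Eisenstein series without their constant terms. For even $k$ let $E_k=E_k^\pm=\sum_{d,e\geq1}d^{k-1}q^{de}$. For odd $k$ let
$$E_k^+=\sum_{d,e\geq1}\chi(e)d^{k-1}q^{de},\qquad E_k^-=\sum_{d,e\geq1}\chi(d)d^{k-1}q^{de}.$$
These are called $E_{k,\chi_3,{\bf1}}$ and $E_{k,{\bf1},\chi_3}$ in \cite{ES}. Put $E_1=E_1^+=E_1^-$. Let $\Pi_i$ be the operator that keeps the terms $q^n$ with $n\equiv i\bmod3$.

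\begin{definition}\label{G}
With $x=(-2)^{-k}$, define
$$A_0(X)=1-\rho x+(\rho-1)X,\qquad A_1(X)=(1-X)(2x/X-1),\qquad A_2(X)=1-X.$$
For a Laurent polynomial $A$, put
$$G[A]=\begin{cases}A(V_2)\,\big(1-3^{-k}\lambda+(\lambda-1)V_3\big)E_k&\text{if $k$ is even,}\\[2pt] A(-V_2)E_k^++3^{1-k}\lambda\,A(V_2)E_k^-&\text{if $k$ is odd.}\end{cases}$$
Let $G_\kappa=G_\kappa^{3,0}=G_\kappa^{4,0}=G[A_0]$, and for $j=1,2$ let
$$G_\kappa^{3,j}=\nu_{3,j}\,G[A_j],\qquad G_\kappa^{4,j}=\nu_{4,j}\,3^{1-k}\,V_3^{-1}\,\Pi_{2j}\,A_0\big((-1)^kV_2\big)E_k^+.$$
\end{definition}

\begin{theorem}\label{series}
There is a constant $C_\kappa$ such that $Z_\kappa^{a,j}=C_\kappa G_\kappa^{a,j}$ for all $a$ and $j$.
\end{theorem}

\begin{proof}
Let $k\geq2$. By Theorem \ref{thurston}, Lemma \ref{lattice}, and Proposition \ref{siegel}, the $q^n$-coefficient of $Z_\kappa^{a,j}$ is a constant times $\nu_{a,j}\,n^{k-1}\prod_p\alpha_p$, for $n\equiv ja/6\bmod\Z$. On the other hand, the $q^n$-coefficient of $E_k^+$ is $n^{k-1}\prod_p\sigma_p({\rm ord}_p\,n)$, with the factor at $3$ omitted for odd $k$. We compare the two products using Lemma \ref{densities}.

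At $p>3$ they agree up to the factors $1-x_p$, whose product we absorb into $C_\kappa$.

At $p=3$, suppose first that $\gamma\in L_3$. For even $k$, the density applies the operator $1-3^{-k}\lambda+(\lambda-1)V_3$. For odd $k$, it turns $E_k^+$ into $E_k^++3^{1-k}\lambda E_k^-$, because the coefficient of $E_k^-$ is $3^{\ell(1-k)}\chi(n/3^\ell)$ times that of $E_k^+$. If instead $\gamma\notin L_3$, then $\alpha_3=1$ and $3n\equiv2j\bmod3$. This gives the operator $3^{1-k}V_3^{-1}\Pi_{2j}$.

At $p=2$, put $X=(-1)^kV_2$ for $E_k^+$, and $X=V_2$ for $E_k^-$. In both cases the Euler factor is
$$\sum_{\ell\geq0}\sigma_2(\ell)\Big(\frac X{2x}\Big)^\ell=\frac1{(1-X)(1-X/2x)}.$$
Replacing $\sigma_2(\ell)$ by the density for $\gamma\in L_2$ multiplies this by $A_0(X)$. For $\gamma\notin L_2$ we replace it instead by the indicator of $\ell=-1$ when $j=1$, or of $\ell\geq0$ when $j=2$. This multiplies it by $A_1(X)$ or $A_2(X)$.

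Now let $k=1$. Then $L=\cO$, $\Gamma=\langle\zeta\rangle$, and $\frac16\sum_{z\neq0}q^{|z|^2}=E_1$. By Lemma \ref{lattice}, $Q=|z|^2$ for $(4,4,4)$ and $(5,5,2)$, while $Q=2|z|^2$ for $(5,4,3)$. So $Z_\kappa$ is $E_1$ or $V_2E_1$ respectively. The two cosets of order $3$ together give $(V_3^{-1}-1)Z_\kappa$. For $(5,4,3)$, the three cosets of order $2$ give $(V_2^{-1}-V_2)E_1$. These agree with Definition \ref{G}, with $C_\kappa=\frac12,\frac12,\frac16$.
\end{proof}

\section{Evaluation of the generating function}

Define $c_\kappa$ by $C_\kappa t^\kappa/\kappa!=c_\kappa y^\kappa$. By Proposition \ref{change} and Theorem \ref{series},
$$\Phi(u,0)=\sum_\kappa c_\kappa\,y^\kappa\,G_\kappa.$$
So $c_\kappa$ is determined by any one nonzero coefficient of $c_\kappa G_\kappa$. Expanding the first polynomial of Proposition \ref{seeds} gives such a coefficient for $42$ profiles. The second polynomial supplies the remaining five. See Table \ref{constants}.

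\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|rrrrrrr|}
\hline
 & $1$ & $y_2$ & $y_2^2$ & $y_2^3$ & $y_2^4$ & $y_2^5$ & $y_2^6$\\
\hline
$1$ & $809$ & $-29529$ & $393840$ & $-2265120$ & $5184000$ & $-4665600$ & $1382400$\\
$y_3$ & $69660$ & $-1773900$ & $13044240$ & $-25272000$ & $13996800$ & &\\
$y_4$ & $-87360$ & $2439360$ & $-16934400$ & $24192000$ & $-9676800$ & &\\
$y_5$ & $31122$ & $-1276002$ & $8714160$ & $-7469280$ & & &\\
$y_3^2$ & $2405700$ & $-26900100$ & $36741600$ & $-10497600$ & & &\\
$y_3y_4$ & $-9072000$ & $70761600$ & $-65318400$ & & & &\\
$y_3y_5$ & $8402940$ & $-42014700$ & $33611760$ & & & &\\
$y_4^2$ & $13171200$ & $-33868800$ & $22579200$ & & & &\\
$y_4y_5$ & $-34856640$ & $34856640$ & & & & &\\
$y_5^2$ & $26904969$ & $-26904969$ & & & & &\\
$y_3^3$ & $15746400$ & $[-188956800]$ & & & & &\\
$y_3^2y_4$ & $-48988800$ & $[48988800]$ & & & & &\\
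$y_3y_4^2$ & $50803200$ & & & & & &\\
$y_4^3$ & $-17561600$ & & & & & &\\
$y_3^2y_5$ & $[75626460]$ & & & & & &\\
$y_3y_4y_5$ & $[-78427440]$ & & & & & &\\
$y_3^4$ & $[26572050]$ & & & & & &\\
\hline
\end{tabular}
\vspace{4pt}
\caption{The $q$-coefficient of $Mc_\kappa G_\kappa$ or, in brackets, its $q^2$-coefficient. The monomial $y^\kappa$ is the row label times the column label times a power of $y_1$.}
\label{constants}
\end{table}

Propositions \ref{burnside} and \ref{change} now give a closed formula for $\BB(q)$:
\begin{equation}\label{closed}
\begin{aligned}
S_1&=\sum_\kappa c_\kappa G_\kappa,\qquad\quad S_5+S_6=\big(\tfrac25V_5+\tfrac16V_6\big)\sum_\kappa c_\kappa\,(D_5^2y^\kappa)\,G_\kappa,\\
S_r&=\frac{\varphi(r)}{2r}\,V_r\sum_\kappa c_\kappa\sum_{j=0}^2\binom2j\big(D_a^{2-j}\partial_{t_a}^jy^\kappa\big)\,G_\kappa^{a,j}\qquad(r=2,3,\ \ a=r+1).
\end{aligned}
\end{equation}
All derivatives are taken at $y=(1,1,1,1,1)$, with
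$$\partial_{t_3}=8\,\partial_{y_3},\qquad\partial_{t_4}=-\tfrac{162}7\,\partial_{y_4},\qquad\partial_{t_5}=\tfrac{155520}{1729}\,\partial_{y_5}.$$
It remains to collect terms. Each weight $k$ involves at most nine profiles.

\begin{example}
In weight $6$ the profiles are $(5,1^7)$, $(4,2,1^6)$, $(3^2,1^6)$, $(3,2^2,1^5)$, and $(2^4,1^4)$. They have $(\rho,\lambda)=(1,1),(1,3),(4,1),(-2,-3),(1,9)$. Their contribution to $MS_1$ is $E_6$ acted on by
\begin{multline*}
31122+2439360\big(1+\tfrac{243}{121}V_3\big)+2405700\big(1+\tfrac{16}5V_2\big)\\
+13044240\big(1-\tfrac{32}{11}V_2\big)\big(1-\tfrac{243}{61}V_3\big)+5184000\big(1+\tfrac{81}{10}V_3\big).
\end{multline*}
Only $(3^2,1^6)$ contributes to $S_2$. For this profile $A_0=\frac{15}{16}+3X$, and \eqref{closed} replaces $A_0$ by $32A_0+64\cdot3A_1+32\cdot9A_2=6X^{-1}+120$. So the weight $6$ part of $MS_2$ is $\frac{16}{15}\cdot2405700\,(6+120V_2)E_6$.
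\end{example}

In $S_3$ we must also remove the operators $\Pi_i$. The Euler factors at $3$ give
\begin{align*}
(\Pi_1+\Pi_2)E_k&=(1-V_3)(1-3^{k-1}V_3)E_k&&\text{for even $k$},\\
(\Pi_1+\Pi_2)E_k^+&=(1-3^{k-1}V_3)E_k^+,\quad(\Pi_1-\Pi_2)E_k^+=(1-V_3)E_k^-&&\text{for odd $k$}.
\end{align*}
In even weight only the sum $\Pi_1+\Pi_2$ is needed. Indeed, $\Pi_1$ and $\Pi_2$ occur with equal coefficients for $(4^2,1^4)$ and for $(4^2,3,1)$. The only other even-weight profiles with off-vertex terms are $(4^2,2^2)$ and $(5,4,2,1)$, which contribute $\frac1{162}\Pi_1E_2$ and $\frac1{162}\Pi_2E_2$.

Collecting terms in \eqref{closed}, we obtain
{\small
\begin{align*}
MS_1={}&809E_{10}-\tfrac92\big(E_9^-+6561E_9^+\big)+(463500-207360V_2-1574640V_3)E_8\\
&+\big(7050+\tfrac{51840}7V_2\big)E_7^--\big(4133430+\tfrac{37791360}7V_2\big)E_7^+\\
&+(23104422-30248640V_2-5073840V_3+151165440V_6)E_6\\
&-(329571+4348080V_2)E_5^--(83790531+42515280V_2)E_5^+\\
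&+(193109100-195942240V_2-183364560V_3-1294704000V_6)E_4\\
&+(20705850+128488680V_2)E_3^--(273396870+418066920V_2)E_3^+\\
&+(168755769-17642610V_2-80937360V_3+653456160V_6)E_2\\
&-(44466569+78427440V_2)E_1,\\[5pt]
933120\,S_2={}&(11+220V_2)E_6+(2-35V_2)E_5^--(243+2025V_2)E_5^+\\
&+(1970+2800V_2-2160V_3-8640V_4-20520V_6)E_4\\
&+(340+1490V_2+3240V_4)E_3^--(7290+10530V_2+9720V_4)E_3^+\\
&+(8899-8290V_2-2640V_3+9720V_4+9480V_6+19440V_{12})E_2\\
&-(3689+1855V_2+1890V_4)E_1,\\[5pt]
3888\,S_3={}&(2-42V_3)E_4+(3+18V_3)E_3^--(27-162V_3)E_3^+\\
&+(78-108V_2-198V_3+324V_6+216V_9)E_2-(56+54V_2+12V_3)E_1,\\[5pt]
S_5+S_6={}&\big(\tfrac2{15}V_5+\tfrac1{18}V_6\big)(E_2-E_1).
\end{align*}}
Adding these proves the main theorem.

\begin{theorem}\label{main}
The generating function for oriented fullerenes is
{\small
\begin{align*}
\BB(q)={}&\tfrac{809}{2^{15}3^{13}5^2}E_{10}-\tfrac1{2^{16}3^{11}5^2}E_9^--\tfrac1{2^{16}3^35^2}E_9^+
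+\big(\tfrac{515}{2^{13}3^{11}}-\tfrac1{2^63^95}V_2-\tfrac1{2^{11}3^45}V_3\big)E_8\\
&+\big(\tfrac{47}{2^{14}3^{12}}+\tfrac1{2^83^95\cdot7}V_2\big)E_7^--\big(\tfrac7{2^{14}3^35}+\tfrac1{2^83^35\cdot7}V_2\big)E_7^+\\
&+\big(\tfrac{2138939}{2^{14}3^{11}5^2}+\tfrac{3571}{2^93^85}V_2-\tfrac{29}{2^{11}3^65}V_3+\tfrac1{2^63^35}V_6\big)E_6\\
&+\big(\tfrac{274421}{2^{15}3^{11}5^2}-\tfrac{8231}{2^{11}3^95}V_2\big)E_5^--\big(\tfrac{2393}{2^{15}3^25^2}+\tfrac{203}{2^{11}3^25}V_2\big)E_5^+\\
&+\big(\tfrac{12074417}{2^{13}3^{12}}+\tfrac{287281}{2^{10}3^95}V_2-\tfrac{2672137}{2^{11}3^95}V_3-\tfrac1{108}V_4-\tfrac{4289}{2^83^6}V_6\big)E_4\\
&+\big(\tfrac{3343037}{2^{14}3^{11}}+\tfrac{227779}{2^{12}3^85}V_2+\tfrac1{216}V_3+\tfrac1{288}V_4\big)E_3^-\\
&-\big(\tfrac{33103}{2^{14}3^35}+\tfrac{713}{2^{12}3\cdot5}V_2-\tfrac1{24}V_3+\tfrac1{96}V_4\big)E_3^+\\
&+\big(\tfrac{4314057521}{2^{15}3^{11}5^2}-\tfrac{59136661}{2^{14}3^95}V_2-\tfrac{32541151}{2^{11}3^{10}5}V_3+\tfrac1{96}V_4\\
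&\qquad\qquad+\tfrac2{15}V_5+\tfrac{5023687}{2^{10}3^85}V_6+\tfrac1{18}V_9+\tfrac1{48}V_{12}\big)E_2\\
&-\big(\tfrac{24019585289}{2^{15}3^{13}5^2}+\tfrac{3212143}{2^{11}3^95}V_2+\tfrac1{324}V_3+\tfrac7{3456}V_4+\tfrac2{15}V_5+\tfrac1{18}V_6\big)E_1.
\end{align*}}
\end{theorem}

The series $V_rE_k^\pm$ has level $r$ for even $k$ and level $3r$ for odd $k$, which gives the levels listed in the introduction. If the Eisenstein series are given their usual constant terms, then $3608212332449/(2^{18}3^{14}\cdot5\cdot11)$ must be added to cancel them.

\begin{remark}
This constant and $43$ of the $45$ coefficients agree with \cite[Thm.~3.26]{ES}. For $E_2(q^9)$ and $E_2(q^{12})$, the arXiv version prints $\frac1{64}$ and $\frac2{27}$, where we find $\frac1{18}$ and $\frac1{48}$. The printed values would give $\BB_9=-\frac{23}{576}$, whereas ours give the correct values $\BB_9=0$ and $\BB_{12}=1$. The discrepancy appears to be a transcription slip. It is exactly what results from exchanging the coefficients of $E_2(q)-9E_2(q^9)$ and $E_2(q)-12E_2(q^{12})$.
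\end{remark}

\begin{example}
Let $n=6h+1$ be prime. Each $E_k^\pm$ has $q^n$-coefficient $1+n^{k-1}$, and each $S_r$ has $q$-coefficient $0$. So $S_1$ contributes $n^{-3}[q]\Phi$, evaluated at $y=(n,\dots,n)$. At this point
$$P_4=n(n-1)(n-4)(n-7),\qquad P_5=n(n-1)(n-7)(n-13)(n-19).$$
Adding the contributions of $S_2$ and $S_3$, we find
$$\BB_n=\frac1{384}\binom{2h}3^3+\frac h{25}\binom h4^2+\frac h5\binom h4+\frac18\binom h2\binom{2h}3+\frac1{12}\binom{2h}3.$$
For $n=13,19,31,37,199$ this gives $1$, $30$, $4670$, $28232$, and $251745893960$, in agreement with Goedgebeur's table.
\end{example}

\end{document}
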